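# Traces via Strategies for General Environments: Exact Criteria, Infinite Plays and Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plummer and Cîrstea proved that the coalgebraic finite trace semantics of a controller-versus-environment game is the set of outcomes of finitely completing strategies. They treat two environment monads: finite non-empty subsets and finite distributions. We prove a traces-via-strategies theorem for every monad that has supports and a monotone weak distributive law over the powerset monad. We characterise exactly when the trace map comes from a final coalgebra, and exactly when strategies on histories suffice. It follows that the original theorem holds if and only if the monad is finitary, has no constants, and has conditionals. We also cover infinite branching, infinite plays and stochastic games. For stochastic games we show that no monad captures strategy outcomes exactly.

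## 1. Known results and what is new

Fix sets A and B of continuing and terminating observations, and put HY = B + A×Y. We use the following monads:

- P, P⁺ and Q: all, non-empty, and finite non-empty subsets;
- D and D_ω: finitely and countably supported probability distributions.

A weak distributive law δ: TP → PT yields a monad G, where GY is the set of convex subsets of TY [Ga]. A *game* is a map c: X → GHX.

### Previous results

For T = Q and T = D, Plummer and Cîrstea [PC] prove:

- **(PC1)** The initial H-algebra A\*B is a final coalgebra in the Kleisli category Kl(G). This defines a trace map and an execution map for each game.
- **(PC2)** The execution map at x is the set of outcomes of those history strategies from x whose plays end within a bounded number of steps.

(PC2) is their main theorem. (PC1) comes from the sufficient condition of Hasuo, Jacobs and Sokolova [HJS]. That condition, like its variant in [FMU], requires Kleisli composition to be continuous, and [PC] observe that this fails for P⁺. They suggest multisets and lists as further environments, and leave infinite traces and stochastic games open.

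Three other lines of work are relevant.

- Infinite traces of systems with one kind of branching are described by greatest Kleisli morphisms [Ja, UH].
- An accessible set functor distributes over the monad P only if it preserves weak pullbacks, and then only by the canonical law [GHNSW].
- Aristote [Ar] proves no-go theorems for monotone weak distributive laws in categories of algebras. These obstruct the natural construction of a monad for stochastic games.

### New results

The results concern *environment monads*, defined in §2. They include all the monads above, and every non-terminal finitary monad with any weak distributive law over P.

1. **Theorem A.** The least solution of the trace equation consists of the outcomes of terminating strategies. The greatest consists of the outcomes of all strategies. No finiteness or continuity is assumed.
2. **Theorem B.** (PC1) holds if and only if T satisfies an explicit descending chain condition. Some monads satisfy it although Kleisli composition is not continuous.
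3. **Theorem C.** History strategies suffice if and only if T has conditionals.
4. **Corollary D.** (PC1) and (PC2) both hold if and only if T is finitary, T∅ = ∅, and T has conditionals. So (PC2) is false for non-empty lists and multisets, and Theorem A is the correct replacement.
5. **Theorem E and Corollary F.** The correspondence extends to infinite plays and to infinitely branching environments.
6. **Theorem G.** It extends to stochastic games, although no monad identifies exactly those stochastic games that have the same strategy outcomes.

I have an unconfirmed recollection of a sequel to [PC] on infinite games, which I have not seen. I therefore claim no priority for the cases T = Q, D of Theorem E.

Several ideas are borrowed. The proof of Theorem A follows the "self-generation" argument of Abreu, Pearce and Stacchetti [APS]. Theorem C is an analogue of Kuhn's theorem [Ku], with conditionals as in categorical probability [Fr]. Solving trace equations in an algebra follows [RJL]. We use the axiom of choice, so set functors preserve surjections.

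## 2. Setting

### 2.1 Environment monads

An **environment monad** is a monad (T, η, μ) on Set, other than the terminal monad TY = 1, such that:

- **(W1)** T preserves weak pullbacks.
- **(W2)** The naturality squares of μ are weak pullbacks.
- **(W3)** Each u ∈ TY has a least subset supp u ⊆ Y with u ∈ T(supp u).

By (W1), T preserves injections and preimages, so we regard TS as a subset of TY when S ⊆ Y. We write Tf(u) also when f is defined only on supp u. The monad is finitary exactly when all supports are finite.

**Lemma 1.** We have supp Tf(u) = f[supp u], supp μ(V) = ⋃_{v ∈ supp V} supp v, and supp η(y) = {y}.

*Proof.* Preservation of preimages says that Tf(u) ∈ TS iff u ∈ T(f⁻¹S). This gives the first formula.

Condition (W2) for an inclusion S ⊆ Y says that μ(V) ∈ TS iff V ∈ TTS. This gives the second.

Clearly supp η(y) ⊆ {y}. If it were empty, then η(∗) ∈ T1 would come from T∅. Every component of η would then be constant, so T would be terminal. ∎

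By [Ga], conditions (W1) and (W2) give a monotone weak distributive law δ: TP → PT, induced by relation lifting. For f: Y → PZ, write R_f = {(y,z) : z ∈ f(y)}, with projections π₁ and π₂. The law is characterised by

 δ(Tf(u)) = { Tπ₂(r) : r ∈ TR_f, Tπ₁(r) = u }.  (1)

Call V ∈ TY **affine** if its image in T1 is η(∗). A subset U of a T-algebra (E,e) is **convex** if e(V) ∈ U for every affine V ∈ TU. Singletons are convex.

Taking Y = 1 in (1) shows that the convex subsets of (TY, μ) are the fixed points of the closure operator Pμ∘δ∘η. They therefore form GY. The unit of G is y ↦ {η(y)}, and the Kleisli extension of f: Y → GZ is

 f^#(U) = ⋃_{u∈U} μ[δ(Tf(u))].  (2)

We say that T **has conditionals** if, for every f: Y → Z and r ∈ TY, there is k: supp Tf(r) → TY such that

 Tf(k(z)) = η(z) for all z, and r = μ(Tk(Tf(r))).

Each k(z) is then affine and supported in f⁻¹(z).

**Examples.** The monads P, P⁺, Q, D and D_ω satisfy (W1) and (W3). They have conditionals, obtained by intersecting with a fibre or by conditioning on it. This also proves (W2) for them: if Tf(r) = μ(V), then V′ = T(μ∘Tk)(V) satisfies TTf(V′) = V and μ(V′) = r.

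Further standard examples of (W1)–(W3) are lists, finite multisets, their non-empty variants, and the monad of well-founded terms over any signature, with infinite arities allowed. In these examples only the elements η(y) are affine.

**Remark.** Let T be any non-terminal finitary monad with any weak distributive law over P. By [GHNSW], (W1) holds and the law is (1). The axiom for the multiplication of T, applied to the converse of a function, is (W2). Condition (W3) holds because T is finitary and preserves finite intersections. So our assumptions lose nothing in the finitary case.

### 2.2 The trace equation

An **outcome algebra** is a T-algebra (E,e) with a map h: HE → E such that each h(a,–) is a T-algebra homomorphism. Put

 α = e∘Th : THE → E.

The **finite trace algebra** is E = T(A\*B), with e = μ, h(b) = η(b) and h(a,u) = T(w ↦ aw)(u).

For t: X → PE, define t^h: HX → PE by t^h(b) = {h(b)} and t^h(a,y) = {h(a,u) : u ∈ t(y)}. For a game c, put

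 Φ_c(t)(x) = ⋃_{v∈c(x)} e[δ(T(t^h)(v))].

A **solution** is a fixed point of Φ_c.

**Lemma 2.**

(a) Φ_c(t)(x) = { α(THπ₂(r)) : r ∈ THR_t, THπ₁(r) ∈ c(x) }.

(b) Every set Φ_c(t)(x) is convex.

(c) In the finite trace algebra, the solutions are exactly the coalgebra morphisms from c to A\*B in Kl(G).

We call r in (a) a *witness* for the element it produces.

*Proof.* (a) The map ⟨Hπ₁, h∘Hπ₂⟩: HR_t → R_{t^h} is surjective, and so is its image under T. Apply (1).

(b) Let V ∈ T(Φ_c(t)(x)) be affine. Choose a witness w(u) for each u ∈ Φ_c(t)(x), and put r = μ(Tw(V)). Then

 THπ₁(r) = μ(T(THπ₁∘w)(V)),

which lies in c(x) because c(x) is convex. The map α∘THπ₂ is a T-algebra homomorphism, so

 α(THπ₂(r)) = e(T(α∘THπ₂∘w)(V)) = e(V).

Thus r is a witness for e(V).

(c) By (b), every solution is a Kleisli map. Let H̄ be the Kleisli extension of H. A Kleisli map t is a coalgebra morphism iff it equals the Kleisli composite of c, then H̄t, then the isomorphism H(A\*B) ≅ A\*B. The composite of the last two is t^h. By (2), the whole composite is Φ_c(t). ∎

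By (a), Φ_c is monotone on the complete lattice (PE)^X. It therefore has a least solution **lfp_c** and a greatest solution **gfp_c**. By (c), (PC1) says that these coincide in the finite trace algebra for every game.

### 2.3 Strategies

A **strategy** for c consists of a set M of memory states and maps p: M → X and m: M → THM such that

 THp(m(s)) ∈ c(p(s)) for all s ∈ M.

Thus m(s) is a legal move together with a memory update. Write s → s′ if (a,s′) ∈ supp m(s) for some a. The strategy is **terminating** if there is no infinite →-path.

An **outcome map** is a map o: M → E with

 o = α∘THo∘m.  (3)

We call o(s) an **outcome of the strategy from p(s)**. A terminating strategy has exactly one outcome map, by well-founded recursion.

A **history strategy** from x chooses a move σ(ρ) ∈ c(xₙ) at each history ρ = x₀a₁x₁…aₙxₙ that it reaches. It reaches the history x. From ρ it reaches ρay for each (a,y) ∈ supp σ(ρ).

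This is a strategy in the above sense. Take M to be the set of reached histories and p the last state. Obtain m(ρ) from σ(ρ) by renaming each (a,y) to (a,ρay). By its outcome we mean the value o(x) at the initial history.

History strategies are the strategies of [PC], whose map σₙ₊₁ sends ρ to σ(ρ) prefixed by ρ.

**Executions.** As in [PC], executions of c are traces of a game c\* over the alphabets X×A and X×B. It is obtained by tagging each observation in c(x) with x. Tagging by p(s) is a bijection between the strategies of c and those of c\*. It preserves termination and matches history strategies with history strategies. Erasing the tags turns an outcome map for finite executions into one for finite traces.

Suppose a history strategy has plays of length at most n. Unfolding (3) n times for c\* gives the Kleisli composite of its first n moves. This is its outcome in the sense of [PC].

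## 3. Traces via strategies

**Theorem A.** For every environment monad, outcome algebra, game c and state x:

1. gfp_c(x) is the set of outcomes of strategies from x.
2. lfp_c(x) is the set of outcomes of terminating strategies from x.

*Proof.* Let (M,p,m) be a strategy with outcome map o. Put r_s = TH⟨p,o⟩(m(s)). By the definition of a strategy and by (3),

 THπ₁(r_s) ∈ c(p(s)) and α(THπ₂(r_s)) = o(s).  (4)

Define t(x) = {o(s) : p(s) = x}. Then r_s ∈ THR_t, so t ⊆ Φ_c(t) by (4). Hence t ⊆ gfp_c.

Suppose the strategy is terminating. We show o(s) ∈ lfp_c(p(s)) by well-founded induction. If this holds for all successors of s, then r_s ∈ THR_{lfp_c} by Lemma 1. By (4), o(s) ∈ Φ_c(lfp_c)(p(s)) = lfp_c(p(s)).

Conversely, let t be any solution. Take M = R_t, p = π₁ and o = π₂. Let m(x,u) be a witness for u ∈ Φ_c(t)(x). The two conditions on a witness say exactly that this is a strategy and that o is an outcome map. Taking t = gfp_c completes the proof of 1.

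For t = lfp_c, we have t = ⋃_κ t_κ, where κ ranges over ordinals and t_κ = Φ_c(⋃_{λ<κ} t_λ). Define the rank of (x,u) as the least κ with u ∈ t_κ(x). Choose its witness with respect to ⋃_{λ<κ} t_λ. Ranks then decrease along →, so the strategy is terminating. ∎

## 4. Exactly when the trace map is final

Call v ∈ TY a **component** of u ∈ TY if u = μ(V) for some V with v ∈ supp V. By Lemma 1, this implies supp v ⊆ supp u.

An **escaping sequence** is a sequence w₀, w₁, … in Tℕ such that, for all n,

 supp wₙ ⊆ {n, n+1, …} and wₙ₊₁ is a component of wₙ.

**Theorem B.** For an environment monad T, the following are equivalent.

1. (PC1) holds for all A and B.
2. (PC1) holds when A and B are singletons.
3. T has no escaping sequence.

Under these conditions, every strategy with an outcome map in the finite trace algebra is terminating.

*Proof.* The implication 1 ⇒ 2 is trivial.

**3 ⇒ 1.** Let o: M → T(A\*B) be an outcome map, and suppose there is an infinite path s₀ → s₁ → ⋯. Define

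 ℓₙ(a₁…a_k b) = n + k and wₙ = Tℓₙ(o(sₙ)).

The support of wₙ lies in {n, n+1, …}.

By (3), o(sₙ) = μ(V) with V = T(h∘Ho)(m(sₙ)). For some a, the support of V contains h(a, o(sₙ₊₁)). Now wₙ = μ(TTℓₙ(V)), and the support of TTℓₙ(V) contains

 Tℓₙ(h(a, o(sₙ₊₁))) = Tℓₙ₊₁(o(sₙ₊₁)) = wₙ₊₁.

So (wₙ) is escaping, a contradiction. This proves the last sentence of the theorem. Theorem A then gives lfp_c = gfp_c.

**2 ⇒ 3.** Let (wₙ) be escaping, with wₙ = μ(Vₙ) and wₙ₊₁ ∈ supp Vₙ. We build a game with two solutions.

Take A = {a} and B = {b}, and identify aᵏb with k ∈ ℕ. For v ∈ Tℕ supported in {n, n+1, …}, write v − n for T(k ↦ k−n)(v). This is defined for every v ∈ supp Vₙ.

Let M = {sₙ : n ∈ ℕ} + {d_k : k ∈ ℕ}. Define g: ℕ → HM by g(0) = b and g(k+1) = (a,d_k). For v ∈ supp Vₙ, put

 jₙ(v) = η(a,sₙ₊₁) if v = wₙ₊₁, and jₙ(v) = Tg(v − n) otherwise.

Define m and o by

 m(d_k) = η(g(k)),   o(d_k) = η(k),

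 m(sₙ) = μ(Tjₙ(Vₙ)),  o(sₙ) = wₙ − n.

We check (3). The map L = α∘THo is the Kleisli extension, for T, of h∘Ho. We have h(Ho(g(k))) = η(k), which gives (3) at d_k. It also gives L(Tg(v − n)) = v − n. Moreover,

 L(η(a,sₙ₊₁)) = h(a, wₙ₊₁ − (n+1)) = wₙ₊₁ − n.

Thus L(jₙ(v)) = v − n for all v ∈ supp Vₙ. Therefore

 L(m(sₙ)) = μ(T(v ↦ v − n)(Vₙ)) = wₙ − n = o(sₙ).

Now consider the game on X = M with c(s) = {m(s)}. Then (M, id, m) is a strategy, so o(s₀) ∈ gfp_c(s₀).

By Lemma 1, (a,sₙ₊₁) ∈ supp m(sₙ). So in any strategy for c, every memory state over sₙ has a successor over sₙ₊₁. Hence no terminating strategy has a memory state over s₀, and lfp_c(s₀) = ∅ by Theorem A. The two solutions differ. ∎

**Corollary 3.**

(a) If T∅ ≠ ∅, then (PC1) fails.

(b) If T∅ = ∅ and T is finitary, then (PC1) holds.

(c) If T has conditionals and is not finitary, then (PC1) fails.

(d) Let T be the monad of well-founded terms over a signature without constants. Then (PC1) holds. If some arity is infinite, Kl(G) is not ω-cpo-enriched under inclusion.

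*Proof.* (a) Every element is a component of itself. So an element of T∅ gives a constant escaping sequence.

(b) In an escaping sequence, supp wₙ ⊆ supp w₀ ∩ {n, n+1, …}. This set is eventually empty, contradicting T∅ = ∅.

(c) Mapping an infinite support onto ℕ gives w₀ with support ℕ. Suppose wₙ has support {n, n+1, …}. Let k be a conditional of wₙ along the indicator function of {n+1, n+2, …}. Then wₙ₊₁ = k(1) is a component of wₙ. The supports of k(0) and k(1) lie in their respective fibres and together cover supp wₙ. So wₙ₊₁ has support {n+1, n+2, …}, and the construction continues.

(d) Components are subterms. By well-foundedness, an escaping sequence is eventually constant. Its final value has empty support, which is impossible without constants.

If some arity is infinite, take w ∈ Tℕ with support ℕ. Define gᵢ: ℕ → G1 by gᵢ(n) = {η(∗)} for n < i, and gᵢ(n) = ∅ otherwise. By (1) and (2), gᵢ^#({w}) is empty for every i. But (⋁ᵢ gᵢ)^#({w}) is not empty. ∎

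Part (d) models an environment that supplies visible inputs from an infinite set. There finality holds although the hypotheses of [HJS] and [FMU] fail for the inclusion order.

## 5. Exactly when history strategies suffice

**Theorem C.** For an environment monad T, the following are equivalent.

1. T has conditionals.
2. For all alphabets, outcome algebras and games, every element of gfp_c(x) is an outcome of a history strategy from x.
3. For all alphabets and games, every element of the least solution for finite executions is an outcome of a history strategy.

*Proof.* **1 ⇒ 2.** Write t = gfp_c. We first prove a one-step statement.

*Claim.* Let u ∈ t(x). There are v ∈ c(x) and elements u_{a,y} ∈ t(y), for (a,y) ∈ supp v, such that u = α(Tg(v)). Here g(b) = b and g(a,y) = (a,u_{a,y}).

Take a witness r for u, and put v = THπ₁(r). Let k be a conditional of r along Hπ₁. With φ = h∘Hπ₂, we have

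 u = e(Tφ(μ(Tk(v)))) = e(T(e∘Tφ∘k)(v)).

So it suffices to arrange that e∘Tφ∘k = h∘g on supp v.

The fibre of Hπ₁ over b is {b}, and k(b) is affine. Hence k(b) = η(b) and e(Tφ(k(b))) = h(b).

The fibre over (a,y) is a copy of t(y), so k(a,y) corresponds to an affine V ∈ T(t(y)). Put u_{a,y} = e(V), which lies in t(y) by Lemma 2(b). Since h(a,–) is a homomorphism,

 e(Tφ(k(a,y))) = e(T(h(a,–))(V)) = h(a,u_{a,y}).

This proves the claim.

Given u ∈ t(x), define σ and o by recursion on the length of histories, starting with o(x) = u. At a reached history ρ, apply the claim to its last state and to o(ρ). Set σ(ρ) = v and o(ρay) = u_{a,y}. The equation in the claim is (3) at ρ.

**2 ⇒ 3.** Apply 2 to c\*.

**3 ⇒ 1.** Let f: Y → Z and r ∈ TY, and put v = Tf(r). Take A = {a}, B = Y and X = {x₀} + Z. Define

 c(x₀) = { T(z ↦ (a,z))(v) },

 c(z) = { k ∈ TY : Tf(k) = η(z) } ⊆ TB ⊆ THX.

The set c(z) is convex. Indeed, for affine V ∈ T(c(z)) we have TTf(V) = η(η(z)), and hence Tf(μ(V)) = η(z).

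Consider the terminating strategy with M = {s₀} + Y and

 p(s₀) = x₀, m(s₀) = T(y ↦ (a,y))(r).

At memory state y, let p(y) = f(y), and let the strategy stop with observation y. Its trace outcome at s₀ is T(y ↦ ay)(r).

By Theorem A and 3, some history strategy σ has the same execution outcome, and hence the same trace outcome. Put k(z) = σ(x₀az) ∈ c(z) for z ∈ supp v. The trace outcome of σ is T(y ↦ ay)(μ(Tk(v))). Since T preserves injections, r = μ(Tk(v)). So k is a conditional. ∎

**Corollary D (the exact range of the Plummer–Cîrstea theorem).** An environment monad T satisfies (PC1) and (PC2) for all alphabets and games if and only if T is finitary, T∅ = ∅, and T has conditionals.

*Proof.* Suppose (PC1) and (PC2) hold. By Theorem C, T has conditionals. By Corollary 3(a) and (c), T∅ = ∅ and T is finitary.

Conversely, Corollary 3(b) gives (PC1). By Theorems A and C, the execution map consists of the outcomes of history strategies. By Theorem B, a history strategy that has an outcome is terminating. Its tree of histories is finitely branching, so it is finite by König's lemma. Finally, a history strategy with bounded plays is terminating and so has an outcome. This is (PC2). ∎

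The two criteria are independent:

| Environment | Finality | History strategies suffice |
|---|---|---|
| Q, D | yes | yes |
| P, P⁺, D_ω | no | yes |
| non-empty lists or finite multisets | yes | no |
| terms with no constants and some arity ≥ 2 | yes | no |
| all lists or finite multisets | no | no |

In the last three rows only the units are affine. So an element with two points in its support has no conditional along a constant map.

For a concrete failure with multisets, take c(x) = {⟦(a,y),(a,y)⟧} and c(y) = {⟦b⟧, ⟦b′⟧}. The trace map at x contains ⟦ab, ab′⟧. No history strategy produces it, because the two copies of y have the same history.

## 6. Infinite plays

In this section T1 = 1, as holds for Q, P⁺, D and D_ω. Let Z = A\*B ∪ A^ω.

The usual recipe [Ja, UH] takes the greatest Kleisli morphism into Z, which here means taking E = TZ. For games this gives the wrong answer. Take T = P⁺, A = {0,1} and c(x) = {{(0,x),(1,x)}}. The set U of eventually zero sequences satisfies U = 0U ∪ 1U, so U ∈ gfp_c(x). Yet the controller has no choices, and cannot force the trace into U.

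We keep the equation and change the algebra. Let Zₙ = A^{<n}B ∪ Aⁿ. Write w|ₙ for the first n letters of w, or all of w if it is shorter. Then Z = lim Zₙ, and we give Z the limit topology of the discrete sets Zₙ. Let qₙ: TZₙ₊₁ → TZₙ be induced by truncation, and define

 Ω_T = lim TZₙ = { (uₙ)ₙ : qₙ(uₙ₊₁) = uₙ for all n }.

This is a T-algebra componentwise, with projections prₙ. Note that TZ₀ = 1. It is an outcome algebra under

 h(b)ₙ₊₁ = η(b), h(a,u)ₙ₊₁ = T(w ↦ aw)(uₙ).

The same formulas define maps hₙ: HTZₙ → TZₙ₊₁. With αₙ = μ∘Thₙ, we have

 prₙ₊₁∘α = αₙ∘TH(prₙ) and qₙ₊₁∘αₙ₊₁ = αₙ∘THqₙ.  (5)

For the powerset monads, we identify a non-empty closed subset of Z with its sequence of sets of prefixes. For the distribution monads, we identify the law of a random trace with its sequence of marginals on the Zₙ. In both cases the sequence determines the object.

A *maximal play* of a strategy is a path that follows the supports of its moves and is either infinite or ends with an observation in B.

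**Theorem E.** Let T be an environment monad with T1 = 1, and let c be any game.

1. Every strategy has exactly one outcome map into Ω_T, and gfp_c(x) is the set of these outcomes from x.
2. With σ ranging over all history strategies from x, the set gfp_c(x) consists of:
   - for T = Q, the sets of traces of the maximal plays of σ;
   - for T = P⁺, the closures of these sets;
   - for T = D or D_ω, the laws of the trace under σ.

   For T = P⁺, the greatest solution for c\* consists of the sets of maximal plays themselves. Erasing states recovers the exact trace sets.
3. Let T = Q or D, and let each c(x) be non-empty and the convex closure of a finite set. Then gfp_c is the only solution whose values are non-empty and limit-closed. Here U ⊆ Ω_T is *limit-closed* if it contains every u such that uₙ ∈ prₙ[U] for all n.

*Proof.* **1.** By (5), an outcome map must have components

 o₀ = the constant map, oₙ₊₁ = αₙ∘THoₙ∘m.  (6)

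Conversely, define the oₙ by (6). We have q₀∘o₁ = o₀ because TZ₀ = 1. Then qₙ∘oₙ₊₁ = oₙ for all n, by induction and (5). So the oₙ form an outcome map. Now apply Theorem A.

**2.** These four monads have conditionals, so history strategies suffice by Theorem C.

For distributions, (6) is the recursion for the law of the first n observations of the Markov chain m.

For powersets, every finite play extends to a maximal one, since moves are non-empty. By induction on (6), oₙ(s) is the set of words w|ₙ, where w is the trace of a maximal play from s. Thus o(s) is the closure of the trace set.

For Q the trace set is already closed. Suppose every prefix of an infinite word w is produced by a finite play. These plays form an infinite, finitely branching tree, and König's lemma gives a play with trace w.

For c\* and a history strategy, the trace is the play. An infinite play conforms to the strategy iff all its prefixes do, so this set is closed too.

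**3.** Let t be any solution with non-empty values, and put tₙ(x) = prₙ[t(x)]. Then t₀(x) = TZ₀. The map id × prₙ: R_t → R_{tₙ} is surjective. So Lemma 2(a) and (5) give

 tₙ₊₁(x) = { αₙ(THπ₂(r)) : r ∈ THR_{tₙ}, THπ₁(r) ∈ c(x) }.

Hence the sets tₙ(x) do not depend on t. A limit-closed set is determined by its projections, so at most one solution has non-empty limit-closed values.

It remains to show that gfp_c has such values. Consider the histories from x that are possible in the game. There are finitely many of each length. Let Σ be the product, over these histories ρ, of the sets c(last state of ρ). Each factor is a non-empty finite set or a non-empty polytope, so Σ is non-empty and compact.

Each σ ∈ Σ restricts to a history strategy, with outcome out(σ), and every history strategy arises in this way. So gfp_c(x) = out[Σ], which is non-empty.

The element out(σ)ₙ depends on finitely many coordinates of σ, and does so polynomially when T = D. Suppose uₙ ∈ prₙ[gfp_c(x)] for all n. Then the sets {σ : out(σ)ₙ = uₙ} are closed, non-empty and decreasing. A point of their intersection has outcome u. ∎

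We can now say what the two extreme Kleisli morphisms into A\*B mean when the environment branches infinitely. Borrowing a term from supervisory control, call a strategy *non-blocking* if some finite maximal play starts at each of its memory states.

**Corollary F.** Let T = P⁺ or D_ω. Every game has a least and a greatest coalgebra morphism to A\*B in Kl(G). The least consists of the outcomes of terminating strategies. The greatest consists of:

- for P⁺, the sets of finite traces of non-blocking history strategies;
- for D_ω, the trace distributions of history strategies that terminate with probability one.

*Proof.* By Lemma 2(c) and Theorems A and C, we only need to decide which history strategies have outcome maps in T(A\*B), and what those maps are.

The map i: T(A\*B) → Ω_T given by i(u)ₙ = T(w ↦ w|ₙ)(u) preserves e and h. It is injective for these two monads, because a word w ∈ A\*B is its own only preimage under long enough truncations. So a strategy has an outcome map in T(A\*B) iff all its outcomes in Ω_T lie in the image of i.

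Let T = P⁺. An element of the image of i contains a finite word, and finite words are isolated in Z. So the condition implies that the strategy is non-blocking. Conversely, for a non-blocking strategy the finite traces from s are dense among all traces from s. Then o(s) is the image under i of the set of finite traces.

Let T = D_ω. The condition says that the play terminates almost surely from every memory state. A history strategy reaches each of its memory states with positive probability. So it is enough to require this at the initial history. ∎

For example, the P⁺-game c(x) = {{b,(a,x)}} has lfp_c(x) = ∅ and gfp_c(x) = {a\*b}.

## 7. Stochastic games

Let S be the monad of finite terms over binary operations ⊓ and +_p, for 0 < p < 1. It is an environment monad, and all subsets of SY are convex. A **stochastic game** is a map c: X → PSHX.

At x, the controller picks a term in c(x). The play descends this term to a leaf. An adversary resolves each ⊓, and a p-biased coin resolves each +_p. Every finitely branching turn-based stochastic game has this form. The controller can be allowed to randomise by closing each c(x) under the operations +_p.

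A strategy in the sense of §2.3 labels the leaves of the chosen term with memory updates. It is therefore an ordinary controller strategy with memory and perfect information.

Unfolding a strategy from a memory state s gives a countable tree. An *adversary policy* assigns a probability to each ⊓-node of this tree, and so determines a law of the trace in Ω_D. Let Out(s) be the set of these laws.

Give Ω_D the topology inherited from ∏ₙ [0,1]^{Zₙ}. Let 𝒦 be the set of its non-empty compact subsets, with operations

 K +_p L = { pκ + (1−p)λ : κ ∈ K, λ ∈ L },

 K ⊓ L = ⋃_{0≤q≤1} (K +_q L).

Define h on 𝒦 by applying the map h of Ω_D elementwise. All the resulting sets are continuous images of compact sets. Prefixing by a letter preserves mixtures, so 𝒦 is an outcome algebra for S.

For the negative result, consider finite game trees. These are terms over controller choice ⊔, adversary choice ⊓ and a fair coin +, with leaves in a set Y. The *outcome family* of such a tree has one member for each controller strategy: the set of laws on Y that the adversary can then induce. The controller's strategies may be taken either pure or randomised.

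**Theorem G.**

1. For every stochastic game, in the outcome algebra 𝒦,

  gfp_c(x) = { Out(s) : s is a memory state over x in some strategy }.

 The least solution is obtained by restricting to terminating strategies.
2. There is no monad N, with an interpretation ⟦t⟧ ∈ NY of finite game trees, such that both of the following hold:
   - substitution at leaves is interpreted by Kleisli composition;
   - ⟦t⟧ = ⟦t′⟧ exactly when t and t′ have the same outcome family.

By part 1, for any set W of laws, the controller can force the law of the trace into W iff some member of gfp_c(x) is contained in W. Fixed-point descriptions of achievable vectors for finitely many objectives are known [CFKSW]. Part 1 describes the full sets of trace laws.

*Proof.* **1.** By Theorem A, it suffices to show that Out is the unique outcome map of each strategy.

The policies form a compact product of intervals. Each coordinate of the induced law is a polynomial in finitely many values of the policy. Hence Out(s) ∈ 𝒦.

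At each node of the unfolded tree, policies on the two subtrees can be chosen independently. At a ⊓-node the policy also chooses a mixing weight q. So induction on the term m(s) gives (3) for Out.

Let o be any outcome map. The projections prₙ preserve mixtures. Therefore prₙ₊₁[o(s)] is determined by m(s) and by the sets prₙ[o(s′)]. The set pr₀[o(s)] is a singleton. By induction, o(s) and Out(s) have the same projections.

A compact set K is determined by its projections. Indeed, if uₙ ∈ prₙ[K] for all n, then the sets {κ ∈ K : κₙ = uₙ} are closed, non-empty and decreasing, so u ∈ K. Hence o = Out.

**2.** Consider

 t₁ = (y₁ ⊓ y₂) + w and t₂ = (y₁ + w) ⊓ (y₂ + w).

The controller has no moves in either tree. In both, the adversary can induce exactly the laws on {y₁, y₂, w} with Pr(w) = ½. So we would have ⟦t₁⟧ = ⟦t₂⟧.

Substitute w₁ ⊔ w₂ for w, obtaining t₁′ and t₂′. Since substitution is Kleisli composition, we would have ⟦t₁′⟧ = ⟦t₂′⟧.

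In t₂′ the controller can choose wᵢ in the branch containing yᵢ. This forces Pr(y₁) = Pr(w₁) against every adversary.

In t₁′ the controller's strategy alone determines Pr(w₁), while the adversary can make Pr(y₁) equal to either 0 or ½. So no strategy forces Pr(y₁) = Pr(w₁).

The outcome families of t₁′ and t₂′ therefore differ, a contradiction. ∎

Part 2 assumes nothing about distributive laws or monotonicity. For stochastic games, outcome families are not compositional, so they cannot be the elements of a monad as they are in [PC]. By part 1, they are still the greatest solution of the trace equation.
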